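\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{paralist}
\usepackage{a4wide}
\usepackage[unicode]{hyperref}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\wh}{\mathrm{w}}
\newcommand{\re}{\mathrm{r}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Online Colored Bin Packing by Parking Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Colored Bin Packing with zero-size items, colored items arrive one at a
time, and each must be put into a new bin or on top of an item of another
color. B\"ohm, Sgall and Vesel\'y proved that $\lceil1.5\cdot\OPT\rceil$ bins
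are sufficient for a deterministic online algorithm and, for every
$\OPT\geq2$, necessary. We give a simpler proof of this theorem. The upper
bound comes from a new algorithm that temporarily sets aside triples of bins
with three different top colors. Its analysis is a single count over one
interval of the input. We also give short proofs of the lower bound and of the
fact that the optimum equals the color discrepancy.
\end{abstract}

\section{Introduction}

An instance of \textit{Online Colored Bin Packing} is a sequence of items,
each with a color and a size in $[0,1]$. Every item must be put on top of a
unit bin before the next item is revealed, and it may not lie directly on an
item of its own color. We compare the number of bins with $\OPT$, the minimum
achievable by an algorithm that knows the whole sequence but packs it in the
given order. In this paper all sizes are zero, so only the colors matter. The
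number of colors is arbitrary and need not be known in advance. An algorithm
is of \textit{Any Fit} type if it opens a bin only when it has to.

\medskip

\textbf{Previous results.}
The problem with two colors is due to Balogh et al.~\cite{balogh13,balogh15};
there every Any Fit algorithm is optimal on zero-size items. For more colors,
D\'osa and Epstein~\cite{DE} proved an asymptotic lower bound of $1.5$. They
also showed that always covering the most frequent available color has
competitive ratio exactly $2$.

The main theorem of B\"ohm, Sgall and Vesel\'y~\cite{BSV}, which also appears
in the journal article~\cite{BDESV}, gives the exact answer:
\emph{some online algorithm never uses more than $\lceil1.5\cdot\OPT\rceil$
bins, and for each value $\OPT\geq2$ every deterministic online algorithm can
be forced to use that many.} Their algorithm, Balancing Any Fit (BAF), tracks
a discrepancy for each color and compares numbers of bins with a moving
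threshold. The analysis in~\cite{BSV} is a joint induction on two invariants,
one for single colors and one for the two most frequent colors. The second
has to be established anew whenever that pair changes, and this is the
delicate step. We know of no simpler proof in the literature.

\medskip

\textbf{Our results.}
We prove the whole theorem, including the exact rounding. The main
contribution is the upper bound in Section~\ref{sec:UB}, which needs only the
three-line Lemma~\ref{l:disc} and can be read first. Our algorithm computes
neither discrepancies nor thresholds. It \emph{parks} bins in triples of
distinct colors, so that no color occupies more than a third of the parked
bins. The analysis follows one color over one interval and charges each
unfavorable step to a parked triple. No counterpart of the two invariants is
needed.

Our lower bound (Section~\ref{sec:LB}) starts from an extremal position. This
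replaces the repeated phases of~\cite{BSV}, and odd and even optima are
treated together. It uses the theorem of~\cite{BSV} that $\OPT$ equals the
color discrepancy, proved there by a case analysis of a minimal
counterexample. We derive it in one paragraph from Hall's theorem
(Section~\ref{sec:prelim}), the only outside result we use.
Section~\ref{sec:BAF} is a supplement, not needed for the rest, with a short
proof of the same upper bound for BAF itself.

\medskip

\textbf{Related work.}
Setting aside groups of distinct elements is the idea behind the majority
algorithm of Boyer and Moore~\cite{BM} and the frequent elements algorithm of
Misra and Gries~\cite{MG}. We apply it to bins, and we add a rule for taking
groups back and a priority rule for the remaining bins. Looking back from the
opening of a bin to the last time its color was scarce is how D\'osa and
Epstein~\cite{DE} obtain the ratio $2$. The reduction from chain partitions to
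matchings is classical~\cite{Fulkerson}. In the lower bound, the current
discrepancy and the alternating block of two colors are taken
from~\cite{BSV}.

\section{Preliminaries and Offline Optimum}\label{sec:prelim}

\textbf{Definitions and notation.}
Items are numbered in order of arrival. \textit{Step $i$} handles item $i$,
\textit{time $i$} is the moment after this step, and time $0$ is the start.
The color of a bin is that of its top item. We speak of $c$-items and
$c$-bins, and $N_c$ is the current number of $c$-bins.

For an interval $I$ of the input, possibly empty, let $\disc_c(I)$ be the
number of $c$-items in $I$ minus the number of other items in $I$. The
\textit{discrepancy} of the input is $D=\max_{c,I}\disc_c(I)$.

\medskip

\textbf{The optimum and the discrepancy.}
The following bound is standard~\cite{balogh15,BSV,DE}.

\begin{lemma}\label{l:disc}
$\OPT\geq D$.
\end{lemma}

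\begin{proof}
The items of an interval $I$ that go to one bin are consecutive in that bin,
so among them the $c$-items outnumber the others by at most one. Summing over
the bins of an optimal packing gives $\disc_c(I)\leq\OPT$.
\end{proof}

For the converse we use the defect form of Hall's theorem~\cite{Ore}: if every
subset $S$ of the left side of a finite bipartite graph has at least $|S|-d$
neighbors, then some matching covers all but at most $d$ left vertices.

\begin{theorem}[\cite{BSV}]\label{thm:opt}
$\OPT=D$.
\end{theorem}

\begin{proof}
Take a left and a right copy of the items $1,\dots,\ell$, and join left $i$ to
right $j$ if $i<j$ and their colors differ. Let $S$ be a non-empty set of left
vertices, $i$ its first item and $c$ the color of $i$. Let $j$ be the first
non-$c$-item of $S$, or $\ell+1$ if there is none, and put $I=[i,j-1]$. Within
$I$, the set $S$ contains only $c$-items, while every non-$c$-item is a
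neighbor of $i$. From $j$ on, every item is a neighbor of $i$ or of $j$. Thus
$S$ has at least $|S|-\disc_c(I)\geq|S|-D$ neighbors, and some matching misses
at most $D$ left vertices. Put item $j$ directly on item $i$ whenever left $i$
is matched to right $j$. This is a valid packing whose top items are the
unmatched left vertices, so $\OPT\leq D$. Lemma~\ref{l:disc} gives equality.
\end{proof}

\section{Online Algorithms for Zero-size Items}

\subsection{Lower Bound for Deterministic Algorithms}\label{sec:LB}

The \textit{current discrepancy} $\CD_c$ is the maximum of $\disc_c$ over all
suffixes of the input seen so far, including the empty one. A $c$-item raises
it by one, and any other item lowers it by one unless it is zero. The largest
value ever taken by a current discrepancy is $D$. Call $E_c=N_c-\CD_c$ the
\textit{excess} of $c$. These definitions give the following rules.

\begin{observation}\label{o:excess}
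A $c$-item does not change $E_c$. An item put into a $c$-bin does not change
$E_c$ if $\CD_c>0$ on its arrival, and lowers it by one otherwise. Any other
item raises $E_c$ by one if $\CD_c>0$ on its arrival, and does not change it
otherwise.
\end{observation}

\begin{theorem}[\cite{BSV}]\label{thm:LB}
For every deterministic online algorithm and every integer $n\geq2$ there is
an input with at most three colors and $\OPT=n$ on which the algorithm uses at
least $\lceil1.5n\rceil$ bins.
\end{theorem}

\begin{proof}
Call a sequence of black, white and red items ($\bl,\wh,\re$)
\textit{admissible} if $D\leq n$. It suffices to find one after which
$E_c\geq\lceil n/2\rceil$ for some $c$. Indeed, appending $c$-items until
$\CD_c=n$ then gives $N_c\geq\lceil1.5n\rceil$, and $\OPT=n$ by
Theorem~\ref{thm:opt}.

Suppose there is none. Let $Y\leq\lceil n/2\rceil-1$ be the largest excess of
any color after any admissible sequence, and call $c$ \textit{tight} when
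$E_c=Y$. By Observation~\ref{o:excess} and the choice of $Y$:
\begin{quote}
$(*)$ If $c$ is tight and $\CD_c>0$, then any non-$c$-item that keeps the
sequence admissible is put into a $c$-bin, and $c$ stays tight.
\end{quote}
Take an admissible sequence with a tight color, say black, and append black
items until $\CD_\bl=n$. The sum of the current discrepancies is at most $n$,
since it grows only in a step after which just one of them is non-zero. Hence
$\CD_\wh=\CD_\re=0$.

Append $n$ items alternating between white and red and ending with white. By
$(*)$ they all go into black bins and black stays tight. Now
$\CD_\bl=\CD_\re=0$ and $\CD_\wh=1$, so $E_\wh\geq\lceil n/2\rceil-1\geq Y$
and $E_\re\geq\lfloor n/2\rfloor\geq Y$. All three colors are therefore tight.

Append a white item, making $\CD_\wh=2\leq n$. Choose $c\in\{\bl,\re\}$ such
that this item was not put into a $c$-bin; both $c$ and white are still tight.
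Append a $c$-item. By $(*)$ both stay tight, and now $\CD_c=\CD_\wh=1$. By
$(*)$ again, an item of the third color must go both into a $c$-bin and into a
white bin, a contradiction.
\end{proof}

\subsection{An Optimal Algorithm That Parks Triples}\label{sec:UB}

Each bin is either \textit{active} or \textit{parked}. The parked bins are
grouped into triples of three distinct colors, and they receive no items while
parked. A color is \textit{repeated} at a given time if at least two active
bins have it. Its \textit{age} is the number of steps since the last time it
was not repeated, so the repeated colors are exactly those of positive age.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Parking Any Fit (PAF).} One step, for an incoming $c$-item:
\begin{compactenum}
\item Pack the item by the first rule that applies.
\begin{compactenum}[(a)]
\item If there are active non-$c$-bins, use one whose color has the largest age.
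\item If there is a parked triple, \textit{release} it, i.e., make its three
bins active, and use a non-$c$-bin among them.
\item Open a new active bin.
\end{compactenum}
\item If there are now three active bins of distinct colors, park one such triple.
\end{compactenum}
}}
\end{center}

All remaining choices are arbitrary.

\begin{observation}\label{o:release}
After a step that releases a triple, at most one color is repeated. Moreover,
a color can become repeated only through an item of that color.
\end{observation}

\begin{proof}
If a $c$-item releases a triple, every previously active bin has color $c$, so
each other color ends with at most one active bin. If it releases no triple,
no other color gains an active bin.
\end{proof}

The idea of the analysis is as follows. When the last bin is opened, all bins
have one color, say black. If every non-black item covered a black bin, the
growth of the number of black bins would equal the black discrepancy. We show
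that, since black last became repeated, each item that fails to do so adds a
parked triple. There is room for only a third as many triples as bins.

\begin{theorem}\label{thm:UB}
For zero-size items of any number of colors, PAF uses at most
$\lceil1.5D\rceil\leq\lceil1.5\cdot\OPT\rceil$ bins.
\end{theorem}

\begin{proof}
Let PAF use $m$ bins; we may assume $m\geq2$. Let item $t$ open the last bin,
and call its color black. At time $t$ all $m$ bins are active and black, so
black is repeated. Let $s<t$ be the last earlier time at which black is not
repeated, and let $I=[s+1,t]$. Call an item of $I$ \textit{stray} if it is not
black and is not put into a black bin.

\begin{claim}\label{cl:stray}
If item $i$ is stray, then step $i$ parks a triple, and none of the steps
$s+1,\dots,i$ releases one.
\end{claim}

\begin{proof}
Item $s+1$ is black by Observation~\ref{o:release}, so $i>s+1$ and black is
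repeated when item $i$ arrives. Hence rule~(a) applies, and it picks a
non-black color, say white, whose age is at least that of black. Both colors
are then repeated at all times $s+1,\dots,i-1$. By
Observation~\ref{o:release} these steps release no triple, and neither does
step $i$, which uses rule~(a).

Item $i$ is neither black nor white. Once it is packed, its bin, a black bin
and a remaining white bin are all active, so a triple is parked.
\end{proof}

Let $k$ be the number of stray items. At time $s$, let there be $T$ parked
triples and $e\leq1$ active black bins. Consider the time of the last stray
item, or time $s$ if $k=0$. At that time there are $T+k$ parked triples by
Claim~\ref{cl:stray}, there are at least $e$ active black bins, and the last
bin is not yet open. Thus $3(T+k)+e\leq m-1$, and since $e\leq1$,
\[
T+k+e\leq\frac{m+1}{3}\,.
\]

During $I$ the number of black bins grows from at most $T+e$ to $m$. It rises
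by one with each black item and falls by one with each non-black item, except
for the $k$ stray items, which leave it unchanged. Therefore
\[
D\;\geq\;\disc_{\mathrm{black}}(I)\;\geq\;m-(T+e)-k\;\geq\;\frac{2m-1}{3}\,.
\]
So $m\leq\lfloor(3D+1)/2\rfloor=\lceil1.5D\rceil$, and $D\leq\OPT$ by
Lemma~\ref{l:disc}.
\end{proof}

Theorems~\ref{thm:LB} and~\ref{thm:UB} together are the main theorem
of~\cite{BSV}, and they show that the optimal asymptotic ratio is $1.5$. If
$\OPT=1$, consecutive items differ in color and PAF uses one bin. For $n\geq2$
we have $\lceil1.5n\rceil/n\leq5/3$, with equality at $n=3$. Hence PAF also
attains the optimal absolute ratio $5/3$.

\subsection{A Supplement on Balancing Any Fit}\label{sec:BAF}

Since~\cite{BSV} states the upper bound for BAF, we also prove it for that
algorithm. Here the two inequalities are the invariants of~\cite{BSV}. The
saving comes from checking the second for a \emph{fixed} pair of colors from
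the start of the input, whether or not they are the most frequent.

We use $\CD_c$ and $E_c$ from Section~\ref{sec:LB}. Let $D'$ be the
discrepancy of the items already packed, let $h=\lceil D'/2\rceil$, and call
$c$ \textit{heavy} if $N_c>h$. BAF is the Any Fit algorithm that uses a most
frequent bin color other than the color of the item, with one exception. If
two colors $\bl,\wh$ are heavy and the item has neither of them, BAF uses a
$\wh$-bin when $E_\bl<h$ and a $\bl$-bin otherwise.

\begin{proposition}[\cite{BSV}]
BAF uses at most $\lceil1.5D\rceil$ bins.
\end{proposition}

\begin{proof}
We show that $E_c\leq h$ for all $c$ at all times. As long as this holds there
are at most $D'+h\leq3h$ bins, because just after a $c$-item opens a bin their
number is $N_c=\CD_c+E_c$. This gives the bound, and it also shows that at
most two colors are heavy.

Suppose that step $t$ causes the first violation, and fix $h$ at its value at
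time $t-1$; earlier values are no larger. By Observation~\ref{o:excess}, the
offending color $c$ has $E_c=h$ and $\CD_c>0$ at time $t-1$, so it is heavy.
Also, item $t$ is not a $c$-item and is not put into a $c$-bin. This is
possible only under the exception, with $c=\wh$ and $E_\bl=h$. So at time
$t-1$,
\[
\Phi:=(N_\bl+E_\bl)+(N_\wh+E_\wh)\geq4h+2\,.
\]

However, $\Phi$ starts at $0$, and no step before $t$ takes it above $4h+1$.
An item put into a $\bl$-bin or a $\wh$-bin lowers one bracket by at least one
and raises the other by at most one. For any other item, let $R$ be the number
of bins with colors outside $\{\bl,\wh\}$ on its arrival. BAF uses one of the
two most frequent colors, or opens a bin when at most one color is present.
Hence $\min(N_\bl,N_\wh)\leq R$ on arrival, say $N_\wh\leq R$. The step leaves
$N_\wh$ or $E_\wh$ unchanged, and $E_\wh\leq N_\wh$ always holds, so
afterwards $E_\wh\leq R$. Also $E_\bl\leq h$ and $N_\bl+N_\wh\leq3h-R+1$.
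Adding these gives $\Phi\leq4h+1$, and we have a contradiction.
\end{proof}

\section*{Conclusions and Open Problems}

Parking explains the ratio $1.5$ directly: each triple occupies three bins and
costs the final color at most one unit of discrepancy.

For items of arbitrary size, the $3.5$-competitive algorithm of~\cite{BSV}
runs BAF on the colors and cuts each resulting bin by Next Fit. Its upper
bound uses only the guarantee of $\lceil1.5D\rceil$ bins, so PAF can take the
place of BAF. We do not narrow the gap between this bound and the lower bound
of $2.5$ from~\cite{BSV}. It would be interesting to know whether the choices
that PAF leaves free can be used to take sizes into account.

{\small
\begin{thebibliography}{9}

\bibitem{balogh15}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, H.~Kellerer, and Z.~Tuza.
Online results for black and white bin packing.
\emph{Theory Comput. Syst.}, 56:137--155, 2015.

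\bibitem{balogh13}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, H.~Kellerer, and Z.~Tuza.
Black and white bin packing.
In \emph{Approximation and Online Algorithms (WAOA 2012)}, pages 131--144. Springer, 2013.

\bibitem{BDESV}
M.~B\"ohm, G.~D\'osa, L.~Epstein, J.~Sgall, and P.~Vesel\'y.
Colored bin packing: Online algorithms and lower bounds.
\emph{Algorithmica}, 80(1):155--184, 2018.

\bibitem{BSV}
M.~B\"ohm, J.~Sgall, and P.~Vesel\'y.
Online colored bin packing. arXiv:1404.5548, 2014.

\bibitem{BM}
R.~S. Boyer and J~S. Moore.
MJRTY---a fast majority vote algorithm.
In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages 105--117. Kluwer, 1991.

\bibitem{DE}
G.~D\'osa and L.~Epstein.
Colorful bin packing.
In \emph{Algorithm Theory (SWAT 2014)}, pages 170--181. Springer, 2014. arXiv:1404.3990.

\bibitem{Fulkerson}
D.~R. Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
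\emph{Proc. Amer. Math. Soc.}, 7:701--702, 1956.

\bibitem{MG}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Sci. Comput. Program.}, 2:143--152, 1982.

\bibitem{Ore}
O.~Ore.
Graphs and matching theorems.
\emph{Duke Math. J.}, 22:625--639, 1955.

\end{thebibliography}
}

\end{document}
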